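\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Optimal distance bounds]{Optimal distance bounds for one-sided and two-sided Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the Hempel distance of a one-sided Heegaard surface $O$ can be in the presence of a second one-sided Heegaard surface $T$ that is not a stabilization of $O$. The optimal bound is $-\chi(T)$ if the surfaces are homologous mod $2$ and $-2\chi(T)$ if they are not. The first bound improves a theorem of Johnson and the second corrects it. The same methods lower the Scharlemann--Tomova bound for two-sided splittings from $2h$ to $2h-1$, where $h$ is the genus of the second surface, and show that $2h-1$ is attained for every pair of genera. In particular, there are Heegaard splittings of non-minimal genus and arbitrarily high distance.
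\end{abstract}

\maketitle

Throughout, $M$ is a closed, connected, orientable 3-manifold and homology has $\mathbb{Z}_2$ coefficients. Following Rubinstein~\cite{Ru}, we call a closed, connected, one-sided surface $O \subset M$ a \textit{one-sided Heegaard surface} if the exterior of a regular neighborhood $U$ of $O$ is a handlebody. Johnson~\cite{J1} adapted Hempel's distance~\cite{He} to this setting: $d(O)$ is the distance in the curve complex of $\partial U$ between the meridians of the handlebody and the loops that lie over simple loops in $O$. A \textit{stabilization} of a Heegaard surface, of either kind, is any surface isotopic to the result of adding zero or more trivial handles to it.

The main theorem of~\cite{J1} asserts that if $T$ is a second one-sided Heegaard surface then either $T$ is a stabilization of $O$ or $d(O) \leq 1-\chi(T)$. (The bound is printed there as $\chi(T)$, but $1-\chi(T)$ is what the proof claims.) We find that the optimal bound depends on the homology class of $T$.

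\begin{Thm}
\label{upperthm}
Let $O$ and $T$ be one-sided Heegaard surfaces for $M$ with negative Euler characteristic. If $T$ is not a stabilization of $O$ then
\[
d(O) \leq
\begin{cases}
-\chi(T) & \text{if } [T]=[O],\\
-2\chi(T) & \text{if } [T]\neq[O].
\end{cases}
\]
\end{Thm}

Neither inequality can be improved for any values of $\chi(O)$ and $\chi(T)$. Note that homologous surfaces have Euler characteristics of equal parity~\cite{BW}.

\begin{Thm}
\label{sharpthm}
Let $m, n \geq 1$. In each case below there is a manifold containing one-sided Heegaard surfaces $O$, $T$ with $\chi(O)=-m$ and $\chi(T)=-n$, neither a stabilization of the other, that have the stated properties.
\begin{enumerate}
\item[(a)] For $m \equiv n \pmod 2$: $[T]=[O]$, $d(O)=n$ and $d(T)=m$.
\item[(b)] For all $m$ and $n$: $[T] \neq [O]$ and $d(O)=2n$.
\end{enumerate}
\end{Thm}

Part (b) shows that the bound $1-\chi(T)$ is false for non-homologous surfaces once $\chi(T) \leq -2$. The argument in~\cite{J1} moves a neighborhood of each saddle of $T$ into a level surface. However, $T \setminus O$ may be one-sided, and then a saddle can replace a loop by a single loop that crosses it twice, as in the surfaces of Bredon and Wood~\cite{BW}. Such a saddle cannot be made level, and it can move distance two in the curve complex. The theorem in~\cite{J1} also covers two-sided incompressible surfaces. That part is unaffected, and we do not consider it further.

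For a two-sided Heegaard surface $P$, Hartshorn~\cite{Ha} proved that $d(P) \leq 2h$ if $M$ contains an incompressible surface of genus $h$. Scharlemann and Tomova~\cite{ST} proved the same bound when $h$ is the genus of a Heegaard surface that is not a stabilization of $P$. Johnson~\cite{J2} showed that Hartshorn's bound is sharp. He also constructed alternate Heegaard surfaces with $d(P) = 2(h-g+1)$, where $g<h$ is the genus of $P$, and left open whether the Scharlemann--Tomova bound is sharp. Our methods settle this as well.

\begin{Thm}
\label{twothm}
Let $g, h \geq 2$.
\begin{enumerate}
\item[(a)] If $P$ and $Q$ are two-sided Heegaard surfaces for $M$ of genera $g$ and $h$, and $Q$ is not a stabilization of $P$, then $d(P) \leq 2h-1$.
\item[(b)] There is a manifold with Heegaard surfaces $P$ and $Q$ of genera $g$ and $h$, neither a stabilization of the other, such that $d(P)=2h-1$ and $d(Q)=2g-1$.
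\end{enumerate}
\end{Thm}

The case $g=h=2$ is due to Berge and Scharlemann~\cite{Be, BS, Sc}. Taking $g>h$ in part (b) answers two questions of Kobayashi and Rieck~\cite[Questions 3.2]{KR}, the first of which is also raised in~\cite{J2}.

\begin{Coro}
For every $d$ there is a closed 3-manifold with two Heegaard surfaces of different genera, both of distance at least $d$. In particular, no lower bound on distance forces a Heegaard surface to have minimal genus.
\end{Coro}

In Sections~\ref{distsect} and~\ref{heightsect} we count the saddles of a surface that crosses a sweep-out and analyze the case of equality. Section~\ref{sweepsect} proves Theorem~\ref{twothm}(a) and the second case of Theorem~\ref{upperthm}, and Section~\ref{homsect} proves the first case. The examples are double branched covers of links that are in bridge position for two height functions at once. Section~\ref{chainsect} collects the facts about subsurface projections that we need, Section~\ref{linksect} describes the links, and Section~\ref{exsect} computes their distances.

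\section{Distance}
\label{distsect}

Let $O$ be a one-sided Heegaard surface with regular neighborhood $U$ and complementary handlebody $V$. The surface $\Sigma = \partial U$ double covers $O$, with orientation reversing deck transformation $\tau$. Write $\mH$ for the set of meridians of $V$ and $\mO$ for the set of essential loops lying over simple loops in $O$, so that $d(O) = d(\mO,\mH)$. We assume that $\Sigma$ has genus at least two and give it a $\tau$-invariant hyperbolic metric. Taking geodesics shows that an essential loop $w$ is in $\mO$ if and only if $i(w,\tau w)=0$.

A \textit{sweep-out} for $O$ is a map $f : M \to [0,1]$ such that $f^{-1}(0)=O$, $f^{-1}(1)$ is a spine of $V$, and $W = f^{-1}(0,1)$ is a product $\Sigma \times (0,1)$ with level surfaces $\Sigma_t$. In this setting we put $\mX = \mO$ and $\epsilon = 1$.

We treat two-sided splittings at the same time. In that setting $\Sigma$ is the Heegaard surface, again with a hyperbolic metric, and $f^{-1}(0)$ is a spine of the second handlebody. We let $\mX$ be the set of meridians of that handlebody, which we call \textit{lower} meridians, and put $\epsilon=2$. In both settings the elements of $\mH$ are \textit{upper} meridians. Define
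\[
D = d(\mX,\mH), \qquad \lambda(w) = d(\mX,w).
\]
Through Section~\ref{homsect} we assume that $D \geq 2$, since otherwise there is nothing to prove.

\begin{Def}
A loop in $\Sigma$ has \textit{label} $*$ if it is trivial or a meridian. Any other loop $w$ has label $\min\{\lambda(w),D-1\}$. The possible numerical labels are $\epsilon-1,\dots,D-1$.
\end{Def}

\begin{Lem}
\label{pantslem}
If one boundary loop of a pair of pants in $\Sigma$ has label $*$ then the other two have the same label. The boundary of any pair of pants carries at most two labels.
\end{Lem}

\begin{proof}
If the first loop is trivial then the other two are isotopic. If it is a meridian of a handlebody then the other two are homotopic in that handlebody. Either both are null-homotopic there and have label $*$, or neither is. In the latter case neither is a meridian of the other handlebody, since $D \geq 2$. So both have label $D-1$ if the first loop is an upper meridian, and both have label $1$ if it is a lower meridian. Finally, numerical labels of disjoint loops differ by at most one.
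\end{proof}

Call a closed, connected surface $S \subset M$ \textit{generic} if it is transverse to $f^{-1}(0)$ and $f^{-1}(1)$, the surface $S \cap W$ is two-sided, and $f$ is Morse on $S \cap W$ with distinct critical values. A \textit{level} is a regular value $t \in (0,1)$, and its \textit{loops} are the components of $S \cap \Sigma_t$, regarded as loops in $\Sigma$. An \textit{interval} is a component of the set of levels.

Because $S \cap W$ is two-sided, three loops meet at each saddle and they bound a pair of pants in $\Sigma$. In particular, loops from adjacent intervals can be made disjoint. Cutting $S$ along sufficiently many levels divides it into \textit{pieces} of the following kinds:
\begin{itemize}
\item disks around centers, with trivial boundary;
\item disks around points of a spine, bounded by meridians;
\item annuli in $W$, whose boundary loops are isotopic in $\Sigma$;
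\item annuli and M\"obius bands around loops of $S \cap O$, whose boundary loops are either all trivial or all in $\mO$;
\item pairs of pants around saddles.
\end{itemize}

\begin{Lem}
\label{disklem}
A level loop that bounds a disk in $S$ has label $*$. If it is an upper meridian then every higher level contains an upper meridian. If it is a lower meridian then every lower level contains a lower meridian.
\end{Lem}

\begin{proof}
The first statement follows from Lemma~\ref{pantslem} by induction on the number of pieces in the disk. Suppose the loop is an upper meridian, and consider the adjacent piece of the disk. Unless this piece is a disk around a point of the upper spine, one of its other boundary loops is an upper meridian. Indeed, for a pair of pants the other two loops have label $*$, are not both trivial, and are not lower meridians. We can therefore follow upper meridians from piece to piece until we reach the upper spine. Any given level may be included among the cutting levels, so we meet every higher level on the way. Lower meridians are handled in the same way.
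\end{proof}

Borrowing a term from~\cite{J0}, we say that $S$ \textit{splits} if every level contains a loop that is essential in $\Sigma$. A saddle is \textit{full} if its three loops are essential in $\Sigma$, and \textit{inner} if none of them has label $*$. The next inequality is the familiar one from~\cite{Ha, ST, J0}. What we need is the case of equality.

\begin{Lem}
\label{countlem}
If a generic surface $S$ splits then $D \leq \epsilon - \chi(S)$. If equality holds then:
\begin{enumerate}
\item every level loop with label $*$ bounds a disk in $S$;
\item there are exactly $-\chi(S)$ inner saddles, one with labels $\{j,j+1\}$ for each $j = \epsilon-1,\dots,D-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choosing an essential loop in each interval gives a path from $\mX$ to $\mH$. Hence all $D-\epsilon+1$ numerical labels occur. By Lemma~\ref{disklem}, loops with numerical labels do not bound disks in $S$. In particular $S$ is not a sphere or a projective plane.

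Call a pair of pants among the pieces \textit{essential} if none of its boundary loops bounds a disk in $S$. There are exactly $-\chi(S)$ of these. Form a graph whose vertices are the labels of the level loops that do not bound disks in $S$, with one edge for each essential pair of pants that carries two labels.

Removing the maximal disks bounded by cutting loops leaves $S$ connected. By Lemmas~\ref{pantslem} and~\ref{disklem}, on each remaining piece other than an essential pair of pants, the boundary loops that do not bound disks share one label. Thus the graph is connected, and $-\chi(S) \geq D-\epsilon$.

If equality holds then $*$ is not a vertex, every essential pair of pants gives an edge, and the graph is the path $\epsilon-1,\dots,D-1$. This gives (1) and (2).
\end{proof}

We call $S$ \textit{extremal} if it splits and $D = \epsilon-\chi(S)$.

\section{Heights}
\label{heightsect}

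Suppose that $S$ is generic and that $W \setminus S$ is colored black and white, with the color changing across $S$. Fix a level $t$. Recolor each maximal disk of $\Sigma_t$ bounded by a trivial loop to match its surroundings. Then straighten the remaining loops to geodesics, collapsing the annuli between parallel loops. This writes $\Sigma$ as the union of a closed black set $A_t$ and a closed white set $B_t$, the two \textit{sides} of the level. No geodesic in $A_t$ crosses a geodesic in $B_t$.

The \textit{height} of the level is $\operatorname{area}(A_t)/2\pi$. It is an integer between $0$ and $G = -\chi(\Sigma) \geq 2$. Passing a full saddle changes the color of the geodesic pair of pants bounded by its three loops, so it changes the height by one. Passing any other critical point leaves $A_t$ and $B_t$ unchanged.

Call a level \textit{clear} if it contains no meridian. Call a side \textit{idle} if $\lambda$ is constant on the simple closed geodesics that it contains. An empty side is idle.

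\begin{Lem}
\label{zigzaglem}
If $S$ is colored and extremal and $\chi(S) \leq -2$ then there is an integer $H(S)$ with the following properties.
\begin{enumerate}
\item The clear levels have heights $H(S)$ and $H(S)+1$, and both occur.
\item A clear level has height $H(S)$ if $A_t$ is idle, and height $H(S)+1$ if $B_t$ is idle.
\item At least two intervals are clear and have an idle side.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemmas~\ref{disklem} and~\ref{countlem}(1), the levels containing upper meridians form a final segment of the set of levels, and those containing lower meridians form an initial segment. So the clear intervals are consecutive, and the full saddles between them are inner. Conversely, every essential loop in an interval adjacent to an inner saddle is disjoint from the three loops of the saddle, so such an interval is clear.

Let $\Pi$ and $\Pi'$ be the geodesic pairs of pants of two consecutive full saddles, with $\Pi$ inner, and let $t$ be a level between them. The saddle $\Pi'$ either is inner with a different pair of labels, or involves a meridian. In both cases there are boundary loops of $\Pi$ and $\Pi'$ whose values of $\lambda$ differ by at least two. These loops cross, so $\Pi$ and $\Pi'$ lie in the same side of the level $t$. A simple closed geodesic in the other side crosses neither loop, and this determines its value of $\lambda$. So the other side is idle.

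It follows that consecutive inner saddles change the height in opposite directions, which proves (1). At a clear level, the pair of pants of a neighboring inner saddle lies in $B_t$ if the height is $H(S)$, and in $A_t$ if it is $H(S)+1$. The side containing it is not idle, which proves (2).

There are at least two inner saddles, so for (3) it is enough to show that the interval just above an inner saddle has an idle side. We have seen this if there is a higher full saddle. If there is none then $A_t$ stays constant up to the upper spine, where all loops are meridians. Since the interval is clear, the frontier of $A_t$ is empty, so one side is empty.
\end{proof}

\section{Sweep-outs}
\label{sweepsect}

We now compare $f$ with a second sweep-out $f'$, using the graphic of Rubinstein and Scharlemann~\cite{RS}. The idea is that in a family of extremal surfaces the number $H$ cannot change, although it must be $0$ at one end of the family and $G-1$ at the other.

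In the one-sided setting, $\pi_1(U)$ surjects onto $\pi_1(M)$, so the image of $\pi_1(\Sigma)$ has index two. Consequently
\begin{equation}
\label{restrict}
\begin{gathered}
\text{a closed surface whose class is neither $0$ nor $[O]$ meets}\\
\text{each transverse $\Sigma_t$ in a homologically non-trivial cycle.}
\end{gathered}
\end{equation}

\begin{Lem}
\label{sweeplem}
Let $f'$ be a sweep-out with level surfaces $S_s$, where $\chi(S_s) \leq -2$. Assume one of the following.
\begin{enumerate}
\item[(I)] $f$ and $f'$ are sweep-outs for two-sided Heegaard surfaces $P$ and $Q$, and $Q$ is not a stabilization of $P$.
\item[(II)] $f$ and $f'$ are sweep-outs for one-sided Heegaard surfaces $O$ and $T$, and $[T] \neq [O]$.
\end{enumerate}
Then $D < \epsilon - \chi(S_s)$.
\end{Lem}

\begin{proof}
Assume that $D \geq \epsilon-\chi(S_s)$. Then every generic $S_s$ that splits is extremal.

Put $f$ and $f'$ in general position~\cite{RS, KS}. Near $O$ the function $f$ is locally the absolute value of a submersion, and likewise for $f'$ near $T$, so the usual transversality arguments apply in case (II) as well. Then $S_s$ is generic for all $s$ outside a discrete subset of $(0,1)$. At each exceptional value exactly one of the following happens: $S_s$ fails to be transverse to a spine of $f$ at one point; $f|_{S_s}$ has a birth or death; two critical values cross; or $S_s$ has a Morse tangency with $O$, so that a critical value reaches $0$ and turns back. In case (II) we also take $T$ transverse to $f^{-1}(0)$ and $f^{-1}(1)$, with $f$ Morse on $T \cap W$ and with distinct critical values.

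Color $\{f' < s\}$ black and $\{f'>s\}$ white. Call a pair $(t,s)$ \textit{black} if $\Sigma_t \cap \{f' \geq s\}$ lies in an open disk in $\Sigma_t$, and \textit{white} if $\Sigma_t \cap \{f' \leq s\}$ does. These are open conditions. The first is preserved when $s$ increases and the second when $s$ decreases. A level has no essential loop exactly when it is black or white. Let $s_+$ be the infimum of the values $s$ that occur in black pairs. Let $s_-$ be the supremum of those that occur in white pairs, or $0$ if there are none. Since $f'^{-1}(1)$ is a graph, $s_+<1$.

\smallskip
\textit{Step 1: the range $[s_-,s_+]$.}
In case (I), $s_->0$ because $f'^{-1}(0)$ is a graph. If $s_+<s_-$ then some $S_s$ has both a black level and a white level, so $f'$ spans $f$ in the sense of~\cite{J0}. The manifold $M$ is irreducible and is not $S^3$, because $D>0$. By~\cite[Section 5]{J0}, $Q$ is then an amalgamation along $P$. Heegaard splittings of handlebodies are standard~\cite{STh}, so $Q$ is a stabilization of $P$, contrary to assumption. Thus $0 < s_- \leq s_+$.

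In case (II) there are no white pairs, by~\eqref{restrict}, so $s_-=0$. For small $s$ and any $t$, the black part of $\Sigma_t$ lies near a union of disjoint loops, points and at most one figure eight. It therefore has genus at most one, and $(t,s)$ is not black. Thus $s_+>0$. Moreover, fix a small $t$. For small $s$ the black part of $\Sigma_t$ consists of annuli around loops that are trivial or in $\mO$. This level is clear and has height $0$, so $H(S_s)=0$ for small generic $s$.

\smallskip
\textit{Step 2: passing a value of $s$.}
Let $s_0 \in [s_-,s_+]$ be positive, and let $s_0^- < s_0 < s_0^+$ be nearby generic values. By openness, no pair $(t,s_0)$ is black or white. Each regular level of $S_{s_0}$ persists, up to isotopy, in both surfaces $S_{s_0^\pm}$.

At a regular level close to a spine of $f$, the loops of $S_{s_0}$ bound small disks in $S_{s_0}$, and one of them is essential in $\Sigma$. By Lemma~\ref{disklem}, this level and all levels beyond it contain meridians for both $S_{s_0^\pm}$. They are neither clear, black nor white, and we can ignore them.

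Among the other intervals, at most one on each side of $s_0$ fails to persist. At a birth or death, that interval has the same essential loops as its neighbors. At a crossing or a tangency with $O$, one interval is \textit{replaced} by another, and its neighbors persist.

If $s_-<s_0<s_+$ then both surfaces $S_{s_0^\pm}$ are extremal. By Lemma~\ref{zigzaglem}(3) they share a clear level with an idle side, so by Lemma~\ref{zigzaglem}(2) they have the same value of $H$. Hence $H(S_s)$ is constant for generic $s \in (s_-,s_+)$.

\smallskip
\textit{Step 3: the ends of the range.}
Take $s_0=s_+$. The surface $S_{s_0^+}$ has a black interval, and by Step 2 this interval arises by replacement. The critical points at its ends are not full saddles, so its neighbors have height $G$. In case (I) the same reasoning at $s_-$ gives a replaced white interval whose neighbors have height $0$. Since $G \neq 0$, it follows that $s_-<s_+$ in both cases. In particular $S_{s_0^-}$ is extremal.

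We claim that some neighbor of the black interval is clear. If the lower neighbor contained an upper meridian, that loop would bound a disk in $S_{s_0^-}$ by Lemma~\ref{countlem}(1), and hence in $S_{s_0^+}$. Lemma~\ref{disklem} would then place a meridian in the black interval, which is impossible. Similarly, the upper neighbor contains no lower meridian.

In case (I), if neither neighbor were clear then $S_{s_0^-}$ would have at most one clear interval, contrary to Lemma~\ref{zigzaglem}(3). In case (II) the lower neighbor is clear if it exists. If it does not exist then the upper neighbor is the second interval of $S_{s_0^-}$. Its essential loops satisfy $\lambda \leq 1<D$, so it is clear. This proves the claim.

By Lemma~\ref{zigzaglem}(1), $H(S_s)=G-1$ for generic $s$ just below $s_+$. For generic $s$ just above $s_-$ we have $H(S_s)=0$, by symmetry in case (I) and by Step 1 in case (II). Since $H$ is constant, $G=1$, a contradiction.
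\end{proof}

In case (I) we have $\epsilon-\chi(S_s)=2h$, which proves Theorem~\ref{twothm}(a). In case (II) we have $\epsilon-\chi(S_s) = 1-2\chi(T)$, which proves Theorem~\ref{upperthm} for non-homologous surfaces.

\section{Homologous surfaces}
\label{homsect}

Return to the one-sided setting. If $[S]=[O]$ and $S$ is transverse to $O$ then $M \setminus (S \cup O)$ can be colored so that the color changes across both surfaces. In particular $S \cap W$ is two-sided, and near $O$ the involution $\tau$ exchanges the colors.

\begin{Lem}
\label{homlem}
If a generic surface $S$ with $[S]=[O]$ splits then $D \leq -\chi(S)$.
\end{Lem}

\begin{proof}
Otherwise $S$ is extremal, and it has $D-1 \geq 1$ inner saddles. Consider the lowest full saddle. Its geodesic pair of pants lies in one side of a level $t$ close to $0$. At that level $\tau(A_t)=B_t$, so no simple closed geodesic in either side crosses its image under $\tau$. Thus all three loops of the saddle are in $\mO$ and have label $0$. This contradicts Lemma~\ref{countlem}(2).
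\end{proof}

To apply this we will compress $T$, and we need to remember how to rebuild it. The next lemma is a one-sided form of the amalgamation argument in~\cite[Section 5]{J0}. It replaces the appeal to~\cite[Lemma 2]{J1} in Johnson's proof.

Let $S$ be a closed, connected, non-separating surface and let $E$ be the result of cutting $M$ along $S$. Let $\Gamma \subset E$ be a finite graph that meets $\partial E$ exactly in its valence one vertices, and assume that these have distinct images in $S$. Remove from $S$ a disk around each of these images, and attach the frontier of a regular neighborhood $\nu(\Gamma)$. A surface isotopic to the result is a \textit{tubing} of $S$. We allow $\Gamma$ to be empty.

\begin{Lem}
\label{tubelem}
Let $M$ be irreducible, and let $T$ be a one-sided Heegaard surface that is a tubing of $S$.
\begin{enumerate}
\item If a compression of $S$ yields either a connected surface $S_1$, or two surfaces $S_1$, $S_2$ with $[S_2]=0$, then $T$ is a tubing of $S_1$.
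\item If $S$ is a one-sided Heegaard surface then $T$ is a stabilization of $S$.
\end{enumerate}
\end{Lem}

\begin{proof}
The exterior of $T$ is obtained by gluing $\nu(\Gamma)$ to $E \setminus \nu(\Gamma)$ along disks. Hence $E \setminus \nu(\Gamma)$ is a handlebody, and $\partial E \cup \Gamma$ is a spine for a Heegaard splitting of $E$. Any two spines of isotopic splittings are related by isotopies and edge slides. In general position these keep the feet of $\Gamma$ distinct in $S$, so they change the tubed surface only by an isotopy. Part (2) follows because Heegaard splittings of handlebodies are standard~\cite{STh}.

For (1), note that $E$ is irreducible, since $S$ does not lie in a ball. By Casson and Gordon~\cite[Lemma 1.1]{CG}, the Heegaard surface of $E$ can be isotoped to meet the compressing disk in one loop, and we can then choose $\Gamma$ disjoint from the disk. We may also move the feet of $\Gamma$ off its boundary in $S$. Then $T$ is obtained from the compressed surface by tubing along $\Gamma$ and the arc dual to the disk. This finishes the connected case.

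In the other case $S_2$ bounds a submanifold $Z$ disjoint from $S_1$. The set $Z' = Z \setminus \nu(\Gamma)$ is a handlebody, since it is cut off from $E \setminus \nu(\Gamma)$ by a disk. Its boundary is $S_2$ tubed along $\Gamma \cap Z$. The union of $Z'$ with the remaining tubes is a regular neighborhood of a graph, and $T$ is the tubing of $S_1$ along that graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upperthm}]
It remains to treat the case $[T]=[O]$. Assume that $D>-\chi(T)$. We will show that $T$ is a stabilization of $O$.

Since $D>0$, the surface $O$ has no compressing disk. As $V$ is irreducible, an innermost disk argument shows that $M$ is irreducible. Among the connected surfaces in the class $[O]$ of which $T$ is a tubing, choose $S$ with the largest Euler characteristic. Then $D>-\chi(S)$, so by Lemma~\ref{homlem} no generic surface isotopic to $S$ splits.

Suppose that $S$ has a compressing disk. By Lemma~\ref{tubelem}(1) and the choice of $S$, the compression yields two surfaces $S_1$, $S_2$, neither of them null-homologous. Their classes add up to $[O]$, so neither is $[O]$. By~\eqref{restrict}, every regular level of $S_1 \cup S_2$ contains an essential loop. We recover $S$ by adding a thin tube, which does not change the essential loops of the levels. Then $S$ splits, a contradiction. So $S$ has no compressing disk.

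Isotope $S$ to meet $O$ in as few loops as possible. There is at least one, since $S$ is non-separating, and all of them are essential in both surfaces. Take $U$ thin. Then $F = S \cap V$ is two-sided and incompressible in $V$, and it has no closed components. Since $S$ does not split, some level surface meets $F$ only in trivial loops. We can remove these loops by an isotopy of $F$ rel boundary, which moves $F$ into a collar of $\partial V$. By Waldhausen~\cite[Proposition 3.1]{Wa}, each component of $F$ is boundary parallel.

An outermost component gives a product region $R$ in $M \setminus (S \cup O)$, between a component of $S \setminus O$ and a component of $O \setminus S$. This region has a single color. So along each loop of $S \cap O$ in its closure, $R$ locally occupies either one quadrant or two opposite quadrants. Pushing $S$ across $R$, and slightly beyond, removes the loops of the first kind and keeps those of the second. By minimality all the loops are of the second kind. The two faces of $R$ then close up to all of $S$ and all of $O$, and $R$ provides an isotopy from $S$ to $O$. By Lemma~\ref{tubelem}(2), $T$ is a stabilization of $O$.
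\end{proof}

\section{Chains of subsurfaces}
\label{chainsect}

A loop \textit{cuts} an essential subsurface $Z \subset \Sigma$ if it cannot be isotoped off $Z$, and a multicurve cuts $Z$ if one of its loops does. For multicurves $u$, $v$ that cut $Z$, let $d_Z(u,v)$ be the diameter of the union of their projections to the curve complex of $Z$~\cite{MM2}. Two subsurfaces \textit{overlap} if the boundary of each cuts the other. We use the following facts.

\begin{enumerate}
\item[(P1)] If $u$ and $v$ are disjoint then $d_Z(u,v) \leq 3$~\cite{MM2}.
\item[(P2)] If $\phi$ is pseudo-Anosov on $Z$ then $d_Z(u,\phi^N v) \to \infty$ as $N \to \infty$~\cite{MM1}.
\item[(P3)] There is a constant $C \geq 12$ such that if $Z$ and $Z'$ overlap and $w$ cuts both, then $d_Z(w,\partial Z') \leq C$ or $d_{Z'}(w,\partial Z) \leq C$~\cite{Beh}. Annuli are allowed here.
\item[(P4)] Let $Z$ be a once-punctured torus in the boundary of a handlebody $V$, such that $\partial Z$ meets every meridian. Then either $V$ is an interval bundle with $Z$ as one of two horizontal boundary components, or the meridians project to a set of diameter at most $12$ in the curve complex of $Z$. This is a case of Li's theorem~\cite[Theorem 1]{Li}.
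\end{enumerate}

\begin{Def}
A \textit{chain} consists of non-annular subsurfaces $Z_1,\dots,Z_q$, each overlapping the next, together with multicurves $\alpha_0$ cutting $Z_1$ and $\alpha_{q+1}$ cutting $Z_q$. Writing $\alpha_k = \partial Z_k$ for $1 \leq k \leq q$, we require that $d_{Z_k}(\alpha_{k-1},\alpha_{k+1}) > 3C$ for all such $k$. A loop $w$ that cuts $Z_k$ \textit{precedes} $Z_k$ if $d_{Z_k}(w,\alpha_{k-1}) \leq C$, and \textit{follows} $Z_k$ if $d_{Z_k}(w,\alpha_{k+1}) \leq C$.
\end{Def}

The use of such chains is standard; compare~\cite{CLM, IJK, J2}. By (P1), a loop that precedes $Z_k$ intersects every loop that follows $Z_k$.

\begin{Lem}
\label{chainlem}
Let $k<l$.
\begin{enumerate}
\item If $w$ cuts $Z_k$ and $d_{Z_k}(w,\alpha_{k-1}) \leq C+3$ then $w$ precedes $Z_l$.
\item If $w$ precedes $Z_k$, and $w'$ is disjoint from $w$ and cuts one of $Z_k,\dots,Z_l$, then $w'$ precedes $Z_l$.
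\end{enumerate}
\end{Lem}

\begin{proof}
In (1) we have $d_{Z_k}(w,\partial Z_{k+1})>C$. So $w$ intersects $\partial Z_{k+1}$ by (P1), and precedes $Z_{k+1}$ by (P3). Now use induction. In (2), let $Z_r$ be the first of $Z_k,\dots,Z_l$ that $w'$ cuts. If $r=k$ then (1) applies to $w'$ by (P1). Otherwise $w'$ is disjoint from $\alpha_{r-1}$, so it precedes $Z_r$, and we apply (1) if $r<l$.
\end{proof}

\section{Woven links}
\label{linksect}

Let $R$ be a square centered at the origin of the $(t,s)$-plane. We regard $S^3$ as $R \times S^1$ with each circle over $\partial R$ collapsed to a point, and write $\theta$ for the circle coordinate. The interior level sets of $t$ are spheres, and so are those of $s$.

For $g,h \geq 1$ we define a closed curve $\Lambda(g,h)$ in the interior of $R$. Draw nearly vertical segments $v_0,\dots,v_{2h}$ from left to right, the slope of $v_i$ having sign $(-1)^i$, joined end to end to form the graph of a function of $t$. Draw nearly horizontal segments $u_0,\dots,u_{2g}$ from bottom to top, the slope of $u_j$ having sign $(-1)^j$, joined end to end to form the graph of a function of $s$. Arrange that the $u_j$ extend past the $v_i$ at both ends and vice versa, so that $v_i$ crosses $u_j$ at one point, which we call $(i,j)$. Close up the curve with two arcs of negative slope, one from the left end of $u_0$ to the bottom of $v_0$ and the other from the top of $v_{2h}$ to the right end of $u_{2g}$. Make the picture symmetric about the origin.

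Lift $\Lambda(g,h)$ to a knot in $S^3$, with the $u_j$ at $\theta=0$ and the $v_i$ at a small positive value of $\theta$. The function $t$ has $g+1$ minima on this knot, all on the left, and $g+1$ maxima, all on the right. The function $s$ has $h+1$ minima at the bottom and $h+1$ maxima at the top.

When $i \equiv j \pmod 2$, the two strands at $(i,j)$ have slopes of the same sign. We can then replace the crossing by a thin parallelogram whose long sides have slope of that sign, with both strands entering through one short side and leaving through the other. The preimage of the parallelogram in $S^3$ is an annulus times an interval. We may insert in it any two-strand braid of the annulus, keeping both strands monotone in both $t$ and $s$. We call this a \textit{box}. Read in the direction of $t$ or of $s$, the box is the same braid, up to reversal.

We use one braid throughout. In an annulus with two marked points, let $a$ be a core circle separating the points, and let $b$ be a loop that meets $a$ twice and bounds a disk containing both. Choose these symmetric under the reflection in $a$. Writing $\delta$ for a Dehn twist, put
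\[
\beta = \delta_a \delta_b^{-2} \delta_a.
\]
This is pseudo-Anosov~\cite{Pe}, and the reflection conjugates it to its inverse. Every box will contain $\beta^{2N}$, for a large integer $N$.

For $g,h \geq 2$, let $L(g,h)$ be the link obtained by placing a box at each $(i,j)$ with $i \equiv j \pmod 2$, $0<i<2h$ and $0<j<2g$. By the symmetry of $\beta$, we can make this link invariant under the rotation $\rho(t,s,\theta) = (-t,-s,\theta)$. The spheres $t=0$ and $s=0$ are both bridge spheres. They lift to Heegaard surfaces $P$ and $Q$, of genera $g$ and $h$, for the double branched cover.

We now describe the splitting along $P$. The description of $Q$ is the same with the roles of $t$ and $s$ exchanged.

Before the boxes are inserted, each $t$-sphere between the minima and the maxima meets the knot in points $0,\dots,2g$ on $u_0,\dots,u_{2g}$, and in one more point $x$. Write $[j,j']$ for the segment of $\theta=0$ that joins $j$ to $j'$. The point $x$ moves up and down but never meets $[0,2g]$. So we can identify all these spheres with one sphere, preserving $[0,2g]$ and the marked points. We regard this sphere as the double of a right-angled hyperbolic polygon with vertices $0,\dots,2g,x$. Its double branched cover is $\Sigma$.

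For $0<j<2g$, let $Y_j$ be the complement of thin neighborhoods of $[0,j-1]$ and $[j+1,2g]$. This is an annulus containing $j$ and $x$. Let $\tY_j$ be its preimage in $\Sigma$, with any complementary disk filled in. It is a once-punctured torus for $j=1$ and $j=2g-1$, and otherwise a four-holed sphere or a twice-punctured torus.

\begin{Lem}
\label{filllem}
Any two of the subsurfaces $\tY_j$ overlap. If $J \subset \{1,\dots,2g-1\}$ is non-empty and an essential loop cuts no $\tY_j$ with $j \in J$, then it is isotopic into the preimage of a neighborhood of a segment $[k,k']$, with $k<k'$, that contains no point of $J$.
\end{Lem}

\begin{proof}
The two diagonals from $x$ to $j$, one in each polygon, lift to closed geodesics in $\tY_j$. Let $j<j'$. The loop around $[0,j'-1]$ separates $j$ from $x$, so its lifts cross these geodesics, and $\partial \tY_{j'}$ cuts $\tY_j$. The loop around $[j+1,2g]$ shows in the same way that $\partial \tY_j$ cuts $\tY_{j'}$.

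A geodesic that cuts no $\tY_j$ with $j \in J$ avoids the lifts of the corresponding diagonals. These diagonals cut the sphere into disks, each containing one maximal run of consecutive points outside $J$. A disk with at most one marked point lifts to disks, so the run in question has at least two points.
\end{proof}

Order the boxes by $t$. This means by increasing $i$, then by increasing $j$ when $i$ is even and by decreasing $j$ when $i$ is odd. The box $(i,j)$ changes the identification of the spheres by a homeomorphism supported in $Y_j$, namely a copy of $\beta^{\pm 2N}$ composed with the half twist that accounts for the deleted crossing. This lifts to a homeomorphism $\phi_{i,j}$ supported in $\tY_j$, which is the $N$th power of a fixed pseudo-Anosov map of $\tY_j$ composed with a fixed Dehn twist.

Using the flow along the link, identify all level surfaces with the leftmost one. The box $(i,j)$ then determines a subsurface
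\[
Z(i,j) = \Phi(\tY_j),
\]
where $\Phi$ is the product, in order, of the homeomorphisms of the earlier boxes. Consecutive subsurfaces overlap, by Lemma~\ref{filllem}. A loop that does not cut $\tY_j$ is fixed by $\phi_{i,j}$, so the second part of Lemma~\ref{filllem} applies to any run of consecutive boxes, after a change of coordinates.

If $j^-$ and $j^+$ are the second indices of the boxes before and after $(i,j)$, then the distance in $Z(i,j)$ between the boundaries of the two neighboring subsurfaces is
\begin{equation}
\label{large}
d_{\tY_j}\bigl(\partial \tY_{j^-},\, \phi_{i,j}(\partial \tY_{j^+})\bigr).
\end{equation}
This depends on no other box, and it tends to infinity with $N$ by (P2).

It remains to control the handlebody $V^-$ on the left. Let $\alpha_0$ be the preimage of $[1,2]$. It is a meridian of $V^-$, it is fixed by the boxes before $(1,1)$, and it cuts $Z(1,1)$. For later use, let $\gamma$ be the lift of a diagonal from $x$ to $2g-1$, and let $\psi = \delta_\gamma^{\pm 2}$. This is the lift of the braid in which $x$ circles once around $2g-1$.

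\begin{Lem}
\label{baselem}
For large $N$, every meridian $w$ of $V^-$ cuts $Z(1,1)$ and satisfies $d_{Z(1,1)}(w,\alpha_0) \leq 12$. The same holds if $\phi_{1,2g-1}$ is replaced by $\psi$.
\end{Lem}

\begin{proof}
Base the orbifold fundamental group of the sphere near $0$, inside one of the polygons. It is generated by involutions $\xi_0,\dots,\xi_{2g},\xi_x$ given by paths in that polygon. The arcs of the left tangle join $x$ to $0$ and $2k-1$ to $2k$. So the orbifold group of the tangle is the free product of groups $\langle r_0 \rangle,\dots,\langle r_g \rangle$ of order two, and inclusion induces the map $\mu$ with
\[
\mu(\xi_x)=\mu(\xi_0)=r_0, \qquad \mu(\xi_{2k-1})=\mu(\xi_{2k})=r_k.
\]
The group $\pi_1(V^-)$ is free on the elements $y_k=r_0r_k$ for $1 \leq k \leq g$.

Put $\mu_{g+1}=\mu$. For $k=g,\dots,2$, let $\mu_k$ be the composition of $\mu_{k+1}$ with the automorphism induced by the box $(1,2k-1)$. Then $\mu_k$ agrees with $\mu$ on $\xi_0,\dots,\xi_{2k-2}$. Define $e_k=\mu_k(\xi_x)r_0$, so that $e_{g+1}=1$.

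Let $j=2k-1$ and $z=\xi_0\cdots\xi_{j-1}$. The element $z$ is represented by a boundary circle of $Y_j$, and $\mu_{k+1}(z)=r_0$ has order two. So on the orbifold group of $Y_j$, the map $\mu_{k+1}$ factors through the disk with three cone points obtained by collapsing that circle. This disk is double covered by a punctured torus, whose group is free on $\xi_x z$ and $z\xi_j$. Under $\mu_{k+1}$ these two elements map to $e_{k+1}$ and $y_k$. The box acts on this free group by an automorphism, and $e_k=\mu_k(\xi_x z)$. Hence
\[
e_k = \omega_k(e_{k+1},y_k)
\]
for a primitive word $\omega_k$ in two letters.

Let $q_k$ be the exponent sum of the second letter in $\omega_k$. The braid $\beta$ acts on the homology of the torus by a hyperbolic matrix, whose eigenlines are irrational. So $|q_k| \geq 2$ for large $N$. The map $\psi$ acts as the square of a transvection along a class $(1,\pm 1)$, so it gives $|q_g|=2$.

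Call an element of a free group \textit{good} if, in some basis, it is conjugate to a cyclically reduced word whose Whitehead graph has a cycle through any two given vertices. By Whitehead's lemma~\cite{St}, a good element lies in no proper free factor. The element $e_g=y_g^{q_g}$ is good in $\langle y_g \rangle$.

Suppose that $e$ is good in a free group $\mathbb{F}$. We claim that $\omega_k(e,y)$ and $[e,y]$ are good in $\mathbb{F} * \langle y \rangle$. After an automorphism of $\mathbb{F}$, we may assume that $e$ itself is a cyclically reduced word as in the definition. After an automorphism $y \mapsto y^{\pm 1}e^r$, we may assume that the exponent sums $p$, $q$ of the first and second letters of $\omega_k$ satisfy $0<p<q$. A primitive word with these exponent sums is conjugate to a positive word, in which $ey$, $yy$ and $ye$ all occur cyclically. So the Whitehead graph of $\omega_k(e,y)$ contains that of $e$, with one edge subdivided by the two new vertices. The Whitehead graph of $[e,y]$ contains that of $e$, with the same edge replaced by two paths, one through each new vertex. This proves the claim.

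By induction, $e_2$ is good in $\langle y_2,\dots,y_g \rangle$. The fundamental group of $Z(1,1)$ has a basis that maps to $e_2$ and $y_1$. Its boundary therefore represents $[e_2,y_1]$, which is good in $\pi_1(V^-)$, and so meets every meridian. The elements $e_2$ and $y_1$ do not generate $\pi_1(V^-)$, because $y_2$ has exponent sum $q_2$ in $e_2$. This rules out the interval bundle in (P4), and the lemma follows.
\end{proof}

\section{The examples}
\label{exsect}

\begin{proof}[Proof of Theorem~\ref{twothm}(b)]
Take the double branched cover of $L(g,h)$, and let $V^-$, $V^+$ be the handlebodies bounded by $P$. Let $Z_1,\dots,Z_q$ be the subsurfaces of the boxes from $(1,1)$ to $(2h-1,2g-1)$. Take $\alpha_0$ as above, and let $\alpha_{q+1}$ be the meridian of $V^+$ that corresponds to it under $\rho$. For large $N$ these form a chain, by~\eqref{large} and the analogous expressions at the two ends. By Lemma~\ref{baselem} and symmetry, every meridian of $V^-$ precedes $Z_1$ and every meridian of $V^+$ follows $Z_q$.

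For $i=2,\dots,2h-2$, consider the following run of boxes:
\begin{align*}
&(i-1,1),\ (i,2),\ (i,4),\ \dots,\ (i,2g-2),\ (i+1,2g-1) && \text{if $i$ is even},\\
&(i,2g-1),\ (i,2g-3),\ \dots,\ (i,1) && \text{if $i$ is odd}.
\end{align*}
Each run ends with the box that begins the next one. The first run begins with $Z_1$ and the last ends with $Z_q$. By Lemma~\ref{filllem}, every essential loop cuts some subsurface of each run.

Let $w_0,w_1,\dots$ be a path in the curve complex, with repetitions allowed, that starts at a meridian of $V^-$. Applying Lemma~\ref{chainlem}(2) to each of the $2h-3$ runs in turn shows that $w_{2h-3}$ precedes $Z_q$. So $w_{2h-3}$ intersects every meridian of $V^+$, and $d(P) \geq 2h-1$. The same argument in the direction of $s$ gives $d(Q) \geq 2g-1$ for large $N$.

Neither surface can be obtained by adding a positive number of trivial handles, since both have positive distance. If $g \neq h$ then they are not isotopic, and part (a) gives the equalities.

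If $g=h$ we modify the link. At the lower right end of the box $(1,1)$, add $k$ full twists along the core circle between the two strands. Make the $\rho$-symmetric change in the box $(2h-1,2g-1)$. For both $P$ and $Q$, this composes the homeomorphisms of the first and last boxes of the chain with powers of twists about fixed loops. The distances in $Z_1$ and $Z_q$ change by amounts bounded independently of $k$ and $N$. So we can fix $N$ such that everything above holds for all $k$. We compare the least intersection number between meridians of opposite handlebodies for the two splittings.

For $Q$, the new twists come just before the box $(1,1)$, and they are about the loop around $[0,1]$. The loop around $[0,2]$ lifts to a meridian that is fixed by these twists and by all earlier boxes. The same happens at the other end. So $Q$ has a pair of opposite meridians whose intersection number does not depend on $k$.

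For $P$, the new twists come just after the box $(1,1)$. They lift to $\delta_e^{\pm 2k}$, where $e \subset Z_1$ is the lift of the side of the polygon from $x$ to $0$. Use the coordinates of the level just after the twists. The loop $e$ crosses $\partial Z_2$. Every meridian of $V^+$ follows $Z_2$, by Lemma~\ref{chainlem}(1) for the reversed chain, so it is far from $e$ in $Z_2$. By (P3), its projection to the annulus around $e$ is within $C$ of that of $\partial Z_2$.

When $k=0$, the meridians of $V^-$ project to a set of diameter at most $12$ in the curve complex of $Z_1$, and this set is far from $e$. By the bounded geodesic image theorem~\cite[Theorem 3.1]{MM2}, they have bounded projection to the annulus around $e$. The twists translate this bounded set a distance that tends to infinity with $k$. So the least intersection number for $P$ tends to infinity. For large $k$, no homeomorphism carries $P$ to $Q$, and part (a) again gives the equalities.
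\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}(a)]
Take the example just constructed with $g=m+1$ and $h=n+1$. Call the manifold $\widetilde M$ and its covering involution $\iota$. Since $g \equiv h \pmod 2$, the central crossing $(h,g)$ has been replaced by a box. The axis of $\rho$ is the core circle at the center of this box, so it misses the link.

Let $\tilde\rho$ be the lift of $\rho$ that fixes a point over the axis. It commutes with $\iota$, so it fixes the whole preimage of the axis, and it is an involution. Then $\tau = \iota\tilde\rho$ is an orientation preserving involution of $\widetilde M$ without fixed points. It preserves $P$ and $Q$, and exchanges the two sides of each.

In $M = \widetilde M/\tau$, the images $O$ and $T$ of $P$ and $Q$ are therefore one-sided Heegaard surfaces, with $\chi(O)=-m$ and $\chi(T)=-n$. They are homologous, because both are dual to the class that defines the double cover. The meridian sets of $P$ are $\mH$ and $\tau\mH$, and each $w \in \mO$ is within distance one of $\tau w$. Hence
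\[
2n+1 = d(P) \leq 2d(O)+1,
\]
so $d(O) \geq n$. Similarly $d(T) \geq m$.

Both distances are positive, so neither surface has a trivial handle. The surfaces are not isotopic, because $P$ and $Q$ are not. Theorem~\ref{upperthm} now gives the equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}(b)]
Begin with the knot over $\Lambda(m,n)$, and place a box at each $(i,j)$ with $i \equiv j \pmod 2$ and $i,j>0$. At $\theta=0$, draw a thin horizontal rectangle $\Delta$ whose projection contains the $n+1$ maxima of $s$, and a thin vertical rectangle $\Delta'$ whose projection contains the $m+1$ maxima of $t$. Let the lower right corner of $\Delta$ overlap the upper left corner of $\Delta'$. Let the rectangles meet $\Lambda(m,n)$ only in short arcs around the maxima.

Add $\partial\Delta$ and $\partial\Delta'$ to the link. Choose the new crossings so that these two loops are clasped, and so that the knot pierces $\Delta$ once at each maximum of $s$ and pierces $\Delta'$ once at each maximum of $t$. Finally, put $k$ full twists in the band $\Delta$ between its last intersection with the knot and the clasp. Let $M$ be the double branched cover, and let $T$ and $O$ be the preimages of $\Delta$ and $\Delta'$.

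\smallskip
\textit{The surfaces.}
Choose $s_0$ just below $\Delta$. In the ball $\{s \geq s_0\}$, the link consists of $\partial\Delta$ and $n+2$ arcs, each of which rises to $\Delta$, pierces it once, and descends. So the preimage of this ball is a regular neighborhood of the closed surface $T$, and $\chi(T) = 2-(n+2)=-n$. This neighborhood has connected boundary, so $T$ is one-sided. In the complementary ball $s$ has only minima on the link, so the preimage of that ball is a handlebody. Thus $T$ is a one-sided Heegaard surface. In the same way $O$ is a one-sided Heegaard surface with $\chi(O)=-m$. Its neighborhood $U$ is the preimage of a ball $\{t \geq t_0\}$.

Put $g=m+1$. The $t$-spheres are as in Section~\ref{linksect}, with the long sides of $\Delta$ supplying the points $2g-1$ and $2g$. The handlebody $V$ is $V^-$. At the top of $v_i$, for each even $i$, the point $x$ circles once around $2g-1$. We call this a \textit{hook}. It contributes $\psi$ to the product $\Phi$, and the first hook takes the place of the box $(1,2g-1)$.

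Let $c$ be the preimage of $[2g-1,2g]$. Away from the hooks, $T$ meets a level surface in the single non-separating loop $c$, whereas $O$ misses it. So $[T] \neq [O]$, and neither surface is a stabilization of the other. By Theorem~\ref{upperthm}, it is enough to show that $d(O) \geq 2n$.

\smallskip
\textit{The hooks.}
Let $F$ be the once-punctured torus lying over a neighborhood of $[2g-2,2g]$. The loop $\gamma$ meets $F$ in one essential arc, which crosses $c$ once. So $\psi^{-1}(c)$ meets $F$ in two arcs, one parallel to $\gamma \cap F$ and the other differing from it by a twist about $c$. It forms no bigons with $\partial F$, and the two arcs cut $F$ into a disk. Therefore
\begin{equation}
\label{hook}
\text{every essential loop in $\psi(F)$, including $\psi(\partial F)$, intersects $c$.}
\end{equation}

For even $i$, let $c_i$ be the loop $c$ in the level just before the hook at the top of $v_i$. For $i>0$ it is a boundary loop of $Z(i,2m)$. For $0<i<2n$, the loop $\psi(\partial F)$ in that level is a boundary loop of $Z(i+1,2m-1)$. So these two subsurfaces overlap, by~\eqref{hook}. Let $Z_1,\dots,Z_q$ be the subsurfaces of the boxes from $(1,1)$ to $(2n,2m)$. Each of them overlaps the next.

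\smallskip
\textit{The end at $O$.}
Use the coordinates of the level just before the last hook. In these coordinates $Z_q$ and $c_{2n}=c$ do not depend on $N$ or $k$, and the involution $\tau=\tau_k$ depends only on $k$.

The loop $c'=\psi(c)$ bounds a M\"obius band in $U$, namely the preimage of the part of $\Delta$ beyond the last hook. So $c'$ is a square in $\pi_1(O)$ but not in $\pi_1(\Sigma)$, which implies that $\tau_0(c')=c'$. Since $\tau_0$ reverses orientation, it follows that $\tau_k = \delta_{c'}^{\pm 4k}\tau_0$. As $c$ intersects $c'$, we can fix $k$ such that $i(c,\tau c)>0$. Then $c_{2n} \notin \mO$, and $Z_q$ overlaps $\tau Z_q$.

Put $\alpha_{q+1}=\tau(\partial Z_q)$. For large $N$ we now have a chain, by (P2), since the hooks only replace some of the multicurves in~\eqref{large} by other fixed multicurves. By Lemma~\ref{baselem}, every meridian of $V$ precedes $Z_1$.

No loop $w \in \mO$ precedes $Z_q$. If one did, then $d_{Z_q}(w,\partial\tau Z_q)>2C$. In particular $w$ would cut $\tau Z_q$, so $\tau w$ would cut $Z_q$. Since $i(w,\tau w)=0$, we would have $d_{Z_q}(\tau w,\partial\tau Z_q)>C$. Applying $\tau$ gives $d_{\tau Z_q}(w,\partial Z_q)>C$, contradicting (P3).

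\smallskip
\textit{The distance.}
Let $w_0,w_1,\dots$ be a path, with repetitions allowed, that starts at a meridian of $V$. We show by induction that for each even $i$ with $2 \leq i \leq 2n$, the loop $w_{i-2}$ precedes $Z(i-1,1)$, and the loop $w_{i-1}$ either precedes $Z(i,2m)$ or equals $c_i$.

The first assertion holds for $i=2$. Assume it for some $i$. By Lemma~\ref{filllem}, the only loop that cuts none of $Z(i-1,1),Z(i,2),\dots,Z(i,2m)$ is $c_i$. So Lemma~\ref{chainlem}(2) gives the second assertion for $i$.

Now let $i<2n$. We must show that $w_i$ precedes $Z(i+1,1)$. By Lemma~\ref{filllem} and~\eqref{hook}, a loop that cuts none of
\[
Z(i+1,2m-1),\ Z(i+1,2m-3),\ \dots,\ Z(i+1,1)
\]
intersects $c_i$, and so it cuts $Z(i,2m)$. If $w_{i-1}$ precedes $Z(i,2m)$, we can therefore apply Lemma~\ref{chainlem}(2) to the run from $Z(i,2m)$ to $Z(i+1,1)$.

If instead $w_{i-1}=c_i$, then $w_i$ is disjoint from $c_i$, so it cuts one of the displayed subsurfaces. Let $Z_r$ be the first that it cuts. If $Z_r = Z(i+1,2m-1)$ then $c_i \subset \alpha_{r-1}$ cuts $Z_r$, and (P1) gives $d_{Z_r}(w_i,\alpha_{r-1}) \leq 6$. Otherwise $w_i$ is disjoint from $\alpha_{r-1}$. Either way $w_i$ precedes $Z_r$, and hence it precedes $Z(i+1,1)$ by Lemma~\ref{chainlem}(1). This completes the induction.

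Taking $i=2n$, we find that $w_{2n-1}$ either precedes $Z_q$ or equals $c_{2n}$. In neither case does it belong to $\mO$. Hence $d(O) \geq 2n$.
\end{proof}

\end{document}
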